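\documentclass[final,3p,times,numbers,sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,bm}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}

\begin{document}

\begin{frontmatter}

\title{Classification of kappa distributions in superstatistics with a temperature tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kappa distributions of velocities are obtained in superstatistics by postulating a scalar inverse temperature with a gamma distribution, while magnetized plasmas are fitted with several anisotropic variants. In this work we derive all of the usual variants from one condition on particle correlations, without assuming superstatistics. We consider ensembles that depend on the velocities through the kinetic energy tensor, and require the conditional temperature tensor of a test particle to be a positive definite, affine function of the kinetic energy tensor of $n$ other particles. We find every solution for $n\geq 2$, in any dimension $d$. The $n$ particles necessarily follow a mixture of Maxwellians whose inverse temperature tensor is Wishart distributed on a Jordan algebra, and for $n\geq d$ so does the entire system. In three dimensions both thresholds are optimal, and the gyrotropic solutions are precisely the bi-kappa, product bi-kappa, kappa-Maxwellian and bi-Maxwellian distributions. The isotropic kappa distribution arises in exactly two ways, with energy correlations $3/(2\kappa)$ and $1/(2\kappa-2)$.
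\end{abstract}

\end{frontmatter}

\section{Introduction}

A particle of mass $m$ in a gas at equilibrium has the Maxwellian velocity distribution $P(\bm v|\beta)\propto\exp(-\beta k)$, where $k=m\bm v^2/2$ and $\beta$ is the inverse temperature (we set $k_B=1$). In collisionless space plasmas one observes power-law tails instead, which are usually described by the kappa distribution~\cite{Pierrard2010,Livadiotis2017}
\begin{equation}
\label{eq:kappa}
P(\bm v|\kappa,\theta)\propto(1+\theta k)^{-(\kappa+1)}.
\end{equation}
When a magnetic field is present, \eqref{eq:kappa} is replaced by an anisotropic model such as the bi-kappa, the product bi-kappa~\cite{Summers1991} or the kappa-Maxwellian distribution~\cite{Hellberg2002}.

Superstatistics~\cite{Beck2003} explains \eqref{eq:kappa} as a mixture of Maxwellians. Davis, Bora, Pavez and Soto~\cite{Davis2026} start from a gamma distribution for $\beta$, with mean $\beta_S$ and relative variance $u$ independent of the number of particles $N$, and obtain
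\begin{equation}
\label{eq:multi}
P(\bm v_1,\ldots,\bm v_N|u,\beta_S)\propto\big[1+u\beta_S K\big]^{-\left(\frac1u+\frac{3N}{2}\right)},
\end{equation}
with $K$ the total kinetic energy and $\kappa=1/u+1/2$. From it they compute correlations and entropies. That the temperature is a scalar, and that its inverse is gamma distributed, are both assumptions there.

The second assumption can be traded for others. Davis \emph{et al.}~\cite{Davis2023} recover \eqref{eq:multi} when the most probable energy of a test particle is linear in the energy of its environment, and Davis~\cite{Davis2026b} obtains \eqref{eq:kappa} as a large-$N$ marginal of an inverse-gamma ensemble. Both works take the ensemble to be a function of the energy alone, which rules out anisotropy. Livadiotis, Nicolaou and Allegrini~\cite{Livadiotis2021} construct anisotropic kappa distributions from prescribed types of correlation, but do not derive a complete list.

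Related characterizations exist in statistics. Diaconis and Ylvisaker~\cite{Diaconis1979} showed that a linear posterior mean with a \emph{scalar} slope forces a conjugate prior, and conditional moments are known to determine spherical distributions, including Student's~\cite{Bryc1988,Arellano1995}. The closest analogue of our result is due to Jupp and Mardia~\cite{Jupp1982}, who found that an affine mean residual life splits a random vector into independent Pareto blocks. That problem has no counterpart of the off-diagonal components of a temperature tensor. Jordan algebras have appeared before in linear covariance models~\cite{Jensen1988} and in a characterization of Wishart distributions by quadratic regression of independent matrices~\cite{Letac2011}.

In this work we remove both assumptions. We allow the ensemble to depend on the full kinetic energy tensor, and the slope of the linear law to be an arbitrary linear map between tensors. We then determine all solutions. Superstatistics, the form of the temperature distribution and its independence of $N$ all follow as conclusions. The mixtures that appear are built from classical ingredients~\cite{Dickey1967,Faraut1994,Consonni2003}. What is new, to our knowledge, is the proof that there are no others, together with the smallest numbers of particles for which this is true.

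\section{Superstatistics with a temperature tensor}
\label{sec:super}

Consider $N$ particles in $d$ dimensions with arbitrary masses, and let $\bm x_i\defeq\sqrt{m_i}\,\bm v_i$ in the frame where the plasma is at rest. The kinetic energy tensor of the first $n$ particles is
\begin{equation}
\K_n\defeq\frac12\sum_{i=1}^n\bm x_i\bm x_i^\top,
\end{equation}
and its trace is their kinetic energy. It belongs to the space $\Sym(d)$ of real symmetric matrices, on which we use the inner product $\tr(XY)$.

We will call a distribution of $\bm x_1,\ldots,\bm x_N$ a \emph{tensor ensemble} if it is invariant under $\bm x_i\to\sum_jO_{ij}\bm x_j$ for every orthogonal $N\times N$ matrix $O$. These are the spherical matrix distributions of Ref.~\cite{Dawid1977}. Two configurations are related by such a transformation exactly when they have the same $\K_N$. Hence, if a density exists (we do not assume it), the condition says that it has the form $\rho(\K_N)$. This includes every ensemble that depends on the total energy, or on the parallel and perpendicular energies.

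A tensor ensemble is \emph{superstatistical} if it is a mixture
\begin{equation}
\label{eq:mixture}
P(\bm x_1,\ldots,\bm x_N)=\Big<(2\pi)^{-\frac{dN}{2}}(\det\bm\beta)^{\frac N2}\exp\big(-\tr(\bm\beta\K_N)\big)\Big>
\end{equation}
over a random, positive definite inverse temperature tensor $\bm\beta$. Not every tensor ensemble is of this kind. For instance, no ensemble with bounded velocities is.

The characteristic function of a tensor ensemble has the form
\begin{equation}
\label{eq:char}
\Big<\exp\Big(i\sum_{l=1}^N\bm t_l\cdot\bm x_l\Big)\Big>=\chi\Big(\sum_{l=1}^N\bm t_l\bm t_l^\top\Big).
\end{equation}
Every positive semidefinite matrix is a sum of $d$ terms $\bm t\bm t^\top$, so the distribution of $d$ particles determines that of all $N$. In the case \eqref{eq:mixture} we have $\chi(H)=\big<\exp(-\tr(\bm\beta^{-1}H)/2)\big>$, which is a Laplace transform. For $N\geq d$ the distribution of $\bm\beta$ is therefore unique when it exists.

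\section{Kappa distributions as Wishart mixtures of Maxwellians}
\label{sec:family}

A \emph{Jordan algebra} will mean a linear subspace $\J\subseteq\Sym(d)$ closed under $X\circ Y\defeq(XY+YX)/2$. The facts we need about these algebras are standard~\cite{Faraut1994}, and we include their short proofs. We will use twice that, for symmetric matrices,
\begin{equation}
\label{eq:comm}
[[X,Y],Y]=0\quad\Longrightarrow\quad[X,Y]=0,
\end{equation}
as is seen in an eigenbasis of $Y$.

Together with $X$ and $Y$, the algebra contains $XYX=2X\circ(X\circ Y)-X^2\circ Y$ and every function $f(X)$ with $f(0)=0$. Let $W_1,\ldots,W_D$ be an orthonormal basis of $\J$ and $G\defeq\sum_kW_k^2$. The projection $e$ onto the range of $G$ belongs to $\J$ and is its unit. The elements of $\J$ that commute with all of $\J$ form its center. This is a commutative algebra of symmetric matrices, so it is spanned by mutually orthogonal projections $e_1,\ldots,e_q$ with sum $e$. Thus $\J$ is the direct sum of the \emph{blocks} $\J_j\defeq e_j\J$, each of which is \emph{simple}, meaning that its center consists of the multiples of its unit. We write
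\begin{equation}
e_0\defeq I-e,\qquad d_j\defeq\tr e_j,\qquad D_j\defeq\dim\J_j,\qquad c_j\defeq D_j/d_j,
\end{equation}
and denote by $\pi_j$ the orthogonal projection of $\Sym(d)$ onto $\J_j$. If $H$ is positive semidefinite then so is $\pi_j(H)$. Indeed, a spectral projection $\Pi$ of $\pi_j(H)$ with nonzero eigenvalue lies in $\J_j$, so that $\tr(\Pi\,\pi_j(H))=\tr(\Pi H)\geq0$.

Let us take $\J$ simple for the moment and drop the index $j$. For $X,Y\in\J$, the map
\[
H\mapsto[[X,Y],H]=4\big(X\circ(Y\circ H)-Y\circ(X\circ H)\big)
\]
sends $\J$ to itself and is antisymmetric, whence $[[X,Y],G]=0$. Choosing $Y=G$ and using \eqref{eq:comm} we see that $G$ is central, and taking its trace gives
\begin{equation}
\label{eq:casimir}
\sum_kW_k^2=c\,e.
\end{equation}

Let $\Omega$ be the cone of elements of $\J$ that are positive definite on the range of $e$, with their determinants, inverses and exponentials taken on that range. For $X\in\J$, the map $\Lambda\mapsto\exp(X)\Lambda\exp(X)$ is the exponential of $\Lambda\mapsto2X\circ\Lambda$, whose trace is $2c\tr X$ by \eqref{eq:casimir}. It therefore preserves the measure $(\det\Lambda)^{-c}d\Lambda$ on $\Omega$, and for $Y\in\Omega$ and $\nu>c$ we obtain
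\begin{equation}
\label{eq:gamma}
\int_\Omega d\Lambda\,(\det\Lambda)^{\nu-c}\exp\big(-\tr(Y\Lambda)\big)=Z(\nu)\,(\det Y)^{-\nu},
\end{equation}
where $Z(\nu)<\infty$ is the value at $Y=e$. The normalized integrand is the Wishart distribution $\mathcal W(\nu,Y)$ on $\J$, and it satisfies
\begin{equation}
\label{eq:means}
\big<\Lambda\big>=\nu Y^{-1},\qquad\big<\Lambda^{-1}\big>=\frac{Y}{\nu-c}.
\end{equation}
The first identity is the gradient of \eqref{eq:gamma}. For the second, the density vanishes on the boundary of $\Omega$, so its logarithmic gradient $(\nu-c)\Lambda^{-1}-Y$ has zero mean. Integrating first along the direction $e$ shows that $\big<\tr\Lambda^{-1}\big>$ is finite, which justifies this step.

Now we choose any Jordan algebra $\J$, a positive definite matrix $\bm\beta_S$ and numbers $0<u_j<1/D_j$, and set $\nu_j\defeq1/(d_ju_j)>c_j$. We define
\begin{equation}
\label{eq:beta}
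\bm\beta=\bm\beta_S^{1/2}\Big(e_0+\sum_{j=1}^q\Lambda_j\Big)\bm\beta_S^{1/2},\qquad\Lambda_j\sim\mathcal W(\nu_j,\nu_je_j)\ \text{ independent}.
\end{equation}
Then $\big<\bm\beta\big>=\bm\beta_S$, and by \eqref{eq:gamma} the trace of $\Lambda_j$ is gamma distributed with relative variance $u_j$. These parameters thus extend those of Ref.~\cite{Davis2026}. In terms of $\bm y_i\defeq\bm\beta_S^{1/2}\bm x_i$ and their kinetic energy tensor $\hat\K_N$, the mixture \eqref{eq:mixture} is evaluated by \eqref{eq:gamma} as
\begin{equation}
\label{eq:tensor_kappa}
P(\bm y_1,\ldots,\bm y_N)=\frac{\exp\big(-\tr(e_0\hat\K_N)\big)}{(2\pi)^{dN/2}}\prod_{j=1}^q\frac{Z_j(\nu_j+\frac N2)}{\nu_j^{d_jN/2}Z_j(\nu_j)}\,\det\Big(I+\frac{\pi_j(\hat\K_N)}{\nu_j}\Big)^{-\left(\nu_j+\frac N2\right)}.
\end{equation}
We will refer to \eqref{eq:tensor_kappa} as a \emph{tensor kappa distribution}. It is Maxwellian for $\J=\{0\}$, and it reduces to \eqref{eq:multi} when $d=3$, $\J=\mathbb RI$ and $\bm\beta_S=\beta_SI$.

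By Bayes' theorem, the distribution of $\Lambda_j$ given $n$ velocities is $\mathcal W\big(\nu_j+\frac n2,\ \nu_je_j+\pi_j(\hat\K_n)\big)$. It follows from \eqref{eq:means} that the mean energy is finite and that
\begin{equation}
\label{eq:regression}
\big<\bm y_{n+1}\bm y_{n+1}^\top\big>_{\bm y_1,\ldots,\bm y_n}=e_0+\sum_{j=1}^q\frac{\nu_je_j+\pi_j(\hat\K_n)}{\nu_j+\frac n2-c_j},
\end{equation}
where the subscript indicates conditioning. The right-hand side is positive definite and affine in $\hat\K_n$.

\section{Temperature distribution from particle correlations}
\label{sec:main}

We will now show that this last property characterizes the family. Our condition on the conditional temperature tensor of a test particle is that, almost surely,
\begin{equation}
\label{eq:linear}
\big<\bm x_{n+1}\bm x_{n+1}^\top\big>_{\bm x_1,\ldots,\bm x_n}=\T(\K_n),\qquad\T(\K)=C+\A(\K),
\end{equation}
where $C\in\Sym(d)$, $\A$ is any linear map of $\Sym(d)$ to itself, and $\T(\K_n)$ is positive definite for every choice of $\bm x_1,\ldots,\bm x_n$. The main result is the following.

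\begin{quote}
\emph{Let a tensor ensemble of $N$ particles with finite mean energy satisfy \eqref{eq:linear} for a single value of $n$ with $2\leq n<N$. Then $\bm x_1,\ldots,\bm x_n$ follow a tensor kappa distribution. If in addition $n\geq d$, all $N$ particles follow a tensor kappa distribution with the same parameters, and \eqref{eq:beta} is its only superstatistical representation. Conversely, every tensor kappa distribution satisfies \eqref{eq:linear} for every $n<N$.}
\end{quote}

The converse is \eqref{eq:regression}, and the second statement follows from the first by Section~\ref{sec:super}. The rest of this section proves the first statement. The hypotheses are preserved by any invertible change of variables $\bm x_i\to L\bm x_i$, so we may assume $C=I$. We write $\bm a\odot\bm b\defeq(\bm a\bm b^\top+\bm b\bm a^\top)/2$, and denote the standard basis by $\bm\epsilon_1,\ldots,\bm\epsilon_d$.

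First we obtain a differential equation for the distribution $p$ of $\bm x_1,\ldots,\bm x_n$. Let $\omega(\bm x_1,\ldots,\bm x_n)$ be smooth with compact support, and let $i\leq n$. The expectation $\big<\omega\,\bm x_{n+1}\big>$ is unchanged by the rotation
\[
(\bm x_i,\bm x_{n+1})\to(\bm x_i\cos\phi+\bm x_{n+1}\sin\phi,\ \bm x_{n+1}\cos\phi-\bm x_i\sin\phi).
\]
The mean energy is finite, so we may differentiate under the expectation at $\phi=0$. Using \eqref{eq:linear} we find $\big<\T(\K_n)\nabla_i\omega\big>=\big<\bm x_i\,\omega\big>$, which in the sense of distributions reads
\begin{equation}
\label{eq:stein}
\T(\K_n)\nabla_ip=-B\bm x_i\,p,\qquad B\bm x\defeq\bm x+\sum_{l=1}^d\A(\bm\epsilon_l\odot\bm x)\bm\epsilon_l.
\end{equation}
Here $B$ is a constant matrix. Equations of this type also occur for diffusions with polynomial coefficients~\cite{Bakry2013}.

Because $\T$ is invertible, \eqref{eq:stein} has the form $\nabla p=\bm g\,p$ on $\mathbb R^{dn}$ with $\bm g$ smooth. Then $\nabla^2p=(\nabla\cdot\bm g+\bm g^2)p$, and $p$ is a smooth function by elliptic regularity. Along any line it solves a homogeneous linear equation of first order, so it vanishes nowhere. Thus $\Phi\defeq-\ln p$ is smooth and
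\begin{equation}
\label{eq:gradient}
\nabla_i\Phi=Q(\K_n)\bm x_i,\qquad Q(\K)\defeq\T(\K)^{-1}B.
\end{equation}
In particular $B$ is the Hessian of $\Phi$ with respect to $\bm x_1$ at the origin, hence symmetric. Since $n\geq2$, we can also equate the mixed derivatives with respect to $\bm x_1$ and $\bm x_2$. Setting the other velocities to zero, we have for all vectors $\bm a$ and $\bm b$
\begin{equation}
\label{eq:mixed}
\bm a^\top Q'(\K_2)[\bm b\odot\bm x_2]\,\bm x_1=\bm b^\top Q'(\K_2)[\bm a\odot\bm x_1]\,\bm x_2,
\end{equation}
where $Q'(\K)[H]$ is the derivative of $Q$ in the direction $H$.

Secondly, we show that $B$ can be absorbed in the variables. The terms of second degree in $(\bm x_1,\bm x_2)$ in \eqref{eq:mixed} give
\begin{equation}
\bm a^\top\A(\bm b\odot\bm x_2)B\bm x_1=\bm b^\top\A(\bm a\odot\bm x_1)B\bm x_2.
\end{equation}
The right-hand side is symmetric in $\bm a$ and $\bm x_1$, and the matrices $\bm b\odot\bm x_2$ span $\Sym(d)$. Hence $\A(H)B$ is symmetric for all $H$, that is, $B$ commutes with every $\A(H)$ and with $\T$. Suppose that $B$ had an eigenvalue $\lambda\leq0$, with eigenprojection $\Pi$. Then
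\begin{equation}
(\Pi\bm x_1)\cdot\nabla_1\Phi=\lambda\,(\Pi\bm x_1)^\top\T^{-1}(\Pi\bm x_1)\leq0,
\end{equation}
so the positive function $p$ would be nondecreasing along every ray in the variable $\Pi\bm x_1$ and could not be normalized. Therefore $B$ is positive definite. We change variables once more, $\bm x_i\to B^{1/2}\bm x_i$, which leaves $B$ unchanged. With $\tA(H)\defeq\A(B^{-1/2}HB^{-1/2})$, we have in the new variables
\begin{equation}
\label{eq:normal}
\T(\K)=B\big(I+\tA(\K)\big),\qquad Q(\K)=\big(I+\tA(\K)\big)^{-1}=I-\tA(\K)+\tA(\K)^2-\cdots,
\end{equation}
the series being valid near the origin. Equations \eqref{eq:stein} to \eqref{eq:mixed} continue to hold, with $B\tA$ in place of $\A$.

Thirdly, we extract two symmetries from \eqref{eq:mixed}. Its terms of second degree now say that $\tA$ is self-adjoint on $\Sym(d)$. To treat those of fourth degree, we define the trilinear forms
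\begin{equation}
\tau(H_1,H_2,H_3)\defeq\tr\Big(H_1\big(\tA(H_2)\circ\tA(H_3)\big)\Big),\qquad
\delta(H_1,H_2,H_3)\defeq\tau(H_1,H_2,H_3)-\tau(H_2,H_1,H_3).
\end{equation}
The terms of fourth degree give $\delta(\bm a\odot\bm x_1,\bm b\odot\bm x_2,\K_2)=0$. Keeping the part that is cubic in $\bm x_1$ and linear in $\bm x_2$, we obtain
\begin{equation}
\label{eq:delta}
\delta(\bm a\odot\bm x,H,\bm x\bm x^\top)=0\qquad\text{for all }\bm a,\ \bm x,\ H.
\end{equation}
Replacing $\bm x$ by $\bm x+t\bm a$ in \eqref{eq:delta} and taking the coefficient of $t$ yields
\begin{equation}
\delta(\bm a\bm a^\top,H,\bm x\bm x^\top)=-2\,\delta(\bm a\odot\bm x,H,\bm a\odot\bm x).
\end{equation}
The right-hand side is symmetric in $\bm a$ and $\bm x$, so $\delta$ is symmetric in its first and third arguments. By definition it is antisymmetric in the first two. The product of these two exchanges is a permutation of order three that changes the sign of $\delta$, and therefore $\delta=0$. As $\tau$ is also symmetric in its last two arguments, it is \emph{totally symmetric}. This step is the reason why two particles are enough in any dimension, even though $\K_2$ has rank at most two.

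These symmetries determine $\tA$. Let $\J$ be its range, which is the orthogonal complement of its kernel. If $\tA(H_1)=0$, then $\tau(H_1,H_2,H_3)=\tau(H_2,H_1,H_3)=0$. Hence $\tA(H_2)\circ\tA(H_3)$ is orthogonal to the kernel, and $\J$ is a Jordan algebra. Let $R$ be the inverse of the restriction of $\tA$ to $\J$. For $X,Y,H\in\J$ we have
\[
\tau(RX,RY,RH)=\tr\big(((RX)\circ Y)H\big),
\]
and the symmetry in $X$ and $Y$ implies
\begin{equation}
\label{eq:centroid}
(RX)\circ Y=X\circ(RY).
\end{equation}
Taking $Y=e$ gives $RX=X\circ r$, where $r\defeq Re$. Then \eqref{eq:centroid} expands to $[[X,Y],r]=0$, and the choice $Y=r$ together with \eqref{eq:comm} shows that $r$ is central. Thus $r=\sum_js_je_j$, with $s_j\neq0$ because $R$ is invertible, and
\begin{equation}
\label{eq:slope}
\tA=\sum_{j=1}^q\frac{\pi_j}{s_j}.
\end{equation}
The matrix $I+t\tA(\bm x\bm x^\top)$ is positive definite for all $t>0$, so $\tA$ preserves positive semidefiniteness. Applying it to $e_j$ shows that $s_j>0$.

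Finally, we integrate \eqref{eq:gradient}. The matrix $e_j\big(I+\pi_j(\K)/s_j\big)^{-1}$ lies in $\J_j$, and it is therefore the gradient with respect to $\K$ of $s_j\ln\det\big(I+\pi_j(\K)/s_j\big)$. It follows that
\begin{equation}
\label{eq:solution}
p\propto\exp\big(-\tr(e_0\K_n)\big)\prod_{j=1}^q\det\Big(I+\frac{\pi_j(\K_n)}{s_j}\Big)^{-s_j}.
\end{equation}
It remains to check the range of the exponents. Expanding $\pi_j$ in an orthonormal basis and using \eqref{eq:casimir} gives $\sum_l\pi_j(\bm\epsilon_l\odot\bm x)\bm\epsilon_l=c_je_j\bm x$. The definition of $B$ in \eqref{eq:stein} then becomes $B^{-1}=I-\sum_j(c_j/s_j)e_j$. In consequence $s_j>c_j$ and
\begin{equation}
\label{eq:Tfinal}
\T(\K)=e_0+\sum_{j=1}^q\frac{s_je_j+\pi_j(\K)}{s_j-c_j}.
\end{equation}
The finite, non-negative quantity $t_j\defeq\big<\bm x_i^\top e_j\bm x_i\big>$ is the same for all particles. Averaging \eqref{eq:linear} with \eqref{eq:Tfinal} we find
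\begin{equation}
\Big(s_j-\frac n2-c_j\Big)t_j=s_jd_j>0,
\end{equation}
so that $\nu_j\defeq s_j-n/2>c_j$. Multiplying each component $e_j\bm x_i$ by $\sqrt{\nu_j/s_j}$ turns \eqref{eq:solution} into \eqref{eq:tensor_kappa} for $n$ particles. The composition of our changes of variables has a polar decomposition $U\bm\beta_S^{1/2}$, and the orthogonal factor $U$ is absorbed by conjugating $\J$. This completes the proof.

\section{Kappa distributions in three dimensions}
\label{sec:three}

For $d_j\leq3$, a block is either \emph{scalar}, $\J_j=\mathbb Re_j$, or \emph{full}, consisting of all symmetric matrices on the range of $e_j$. To see this, note that a block which is not scalar contains a projection other than $0$ and $e_j$, and hence one of rank one, say $\Pi=\bm\epsilon_1\bm\epsilon_1^\top$. Since $\Pi$ is not central, the element $\Pi\circ X-\Pi X\Pi$ is nonzero for some $X\in\J_j$. In a suitable orthonormal basis it is a multiple of $\bm\epsilon_1\odot\bm\epsilon_2$, and its square supplies $\bm\epsilon_2\bm\epsilon_2^\top$. This settles $d_j=2$. For $d_j=3$, the same argument applied to $\bm\epsilon_3\bm\epsilon_3^\top$ gives an element $\bm\epsilon_3\odot\bm w$ with $\bm w\neq0$ in the plane of $\bm\epsilon_1$ and $\bm\epsilon_2$. Its products with the symmetric matrices on that plane give the remaining elements.

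For a single particle, with $\hat k_j\defeq|e_j\bm y|^2/2$, a scalar block and a full block contribute to \eqref{eq:tensor_kappa} the factors
\begin{equation}
\label{eq:factors}
\big(1+u_j\hat k_j\big)^{-\left(\frac{1}{u_j}+\frac{d_j}{2}\right)}\qquad\text{and}\qquad\big(1+d_ju_j\hat k_j\big)^{-\left(\frac{1}{d_ju_j}+\frac12\right)},
\end{equation}
respectively. Every solution of \eqref{eq:linear} with $d=3$ and $n\geq2$ therefore has
\begin{equation}
\label{eq:single}
P(\bm v)\propto\exp\big(-f_0(\bm v)\big)\prod_{j=1}^q\big(1+f_j(\bm v)\big)^{-\gamma_j},
\end{equation}
where $\gamma_j>0$ and the $f_j$ are non-negative quadratic forms whose ranks add up to three and whose sum is positive definite.

Now suppose that $P(\bm v)$ is gyrotropic, that is, invariant under rotations about the magnetic field. The polynomials $1+f_j$, $j\geq1$, are distinct and have no real zeros, so they are the real irreducible factors of the denominator of $\nabla\ln P$. Each rotation permutes them, and by continuity it fixes each one. Hence all the $f_j$, including $f_0$, have the form $av_\parallel^2+bv_\perp^2$. There is then either one form of rank three, or one parallel and one perpendicular form. This leaves only
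\begin{equation}
\label{eq:gyro}
P(\bm v)\propto\big(1+av_\parallel^2+bv_\perp^2\big)^{-\gamma}\qquad\text{or}\qquad P(\bm v)=P_\parallel(v_\parallel)P_\perp(\bm v_\perp),
\end{equation}
where each of $P_\parallel$ and $P_\perp$ is a kappa distribution or a Maxwellian. These are the bi-kappa, the product bi-kappa, the kappa-Maxwellian in either orientation, and the bi-Maxwellian. Every such distribution with finite mean energy does occur, as we see by taking scalar blocks with $0<u_j<1$ in \eqref{eq:factors}.

\section{Kinetic energy correlations and the number of particles}

By \eqref{eq:single}, a tensor kappa distribution in three dimensions with the isotropic marginal \eqref{eq:kappa} has a single block with $d_1=3$. This block is scalar or full, so for each $\kappa>3/2$ and $\theta>0$ there are exactly two such distributions,
\begin{equation}
\label{eq:two}
P_{\text{sc}}\propto\big(1+\theta\tr\K_N\big)^{-\left(\kappa-\frac12+\frac{3N}{2}\right)},\qquad
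P_{\text{full}}\propto\det\big(I+\theta\K_N\big)^{-\left(\kappa+\frac12+\frac N2\right)}.
\end{equation}
The first is \eqref{eq:multi}, and the second is a matrix Student distribution~\cite{Dickey1967}. From \eqref{eq:regression} with $n=1$ we obtain
\begin{equation}
\label{eq:twoT}
\T_{\text{sc}}=\frac{1+\theta k_1}{\theta\kappa}\,I,\qquad\T_{\text{full}}=\frac{I+\theta\K_1}{\theta(\kappa-1)}.
\end{equation}
The conditional mean of the energy $k_2$ is $\tr\T/2$, which is linear in $k_1$. The two energies have the same distribution, so for $\kappa>5/2$ the slope is their Pearson correlation,
\begin{equation}
\label{eq:pearson}
\rho_{\text{sc}}=\frac{3}{2\kappa},\qquad\rho_{\text{full}}=\frac{1}{2(\kappa-1)}.
\end{equation}
The first value is the known one~\cite{Livadiotis2021,Davis2026}. The second is smaller, by a factor of two at $\kappa=3$ and of three as $\kappa\to\infty$. A measurement of the single-particle distribution thus cannot decide whether only the size of the temperature tensor is uncertain or also its shape, whereas a measurement on pairs can.

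This example also shows that the requirement $n\geq2$ cannot be dropped. For $0<t<1$, the mixture $(1-t)P_{\text{sc}}+tP_{\text{full}}$ is a tensor ensemble. Its two components have the same single-particle marginal, so it satisfies \eqref{eq:linear} for $n=1$ with $\T=(1-t)\T_{\text{sc}}+t\T_{\text{full}}$. Its slope lies strictly between the two values in \eqref{eq:pearson}, and therefore its pair distribution is not a tensor kappa distribution.

Likewise, $n\geq d$ is needed to determine the whole ensemble. Let $n<d\leq N$, let $P$ be a tensor kappa density, and let $g\neq0$ be a smooth, compactly supported function of $\sum_i\bm x_i^2$. We define
\begin{equation}
h\defeq\Big[\det\Big(\sum_{i=1}^N\nabla_i\nabla_i^\top\Big)\Big]^2g,
\end{equation}
which has the invariance of a tensor ensemble. Its Fourier transform is that of $g$ multiplied by $\det(\sum_i\bm t_i\bm t_i^\top)^2$, and is not identically zero because $N\geq d$. When $\bm t_i=0$ for $i>n+1$, the determinant is a quadratic form in $\bm t_{n+1}$, because $n<d$. The transform then vanishes to fourth order at $\bm t_{n+1}=0$. Hence both $h$ and $\bm x_{n+1}\bm x_{n+1}^\top h$ integrate to zero over $\bm x_{n+1},\ldots,\bm x_N$.

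It follows that for small $\varepsilon\neq0$ the function $P+\varepsilon h$ is a positive, normalized density satisfying \eqref{eq:linear} with the same $\T$. It is not a tensor kappa density, since these are real analytic and it differs from $P$ only on a compact set. In three dimensions, then, conditioning on one particle does not force the pair distribution to be a tensor kappa distribution, conditioning on two does, and conditioning on three is needed to force the entire ensemble.

\section{Observable temperature and entropy}

In a tensor kappa distribution the particles are independent given $\bm\beta$, so the law of large numbers gives $2\K_N/N\to\bm\beta^{-1}$ almost surely. The distribution \eqref{eq:beta} is therefore the limiting distribution of the observable $(N/2)\K_N^{-1}$. This is the tensor form of the interpretation of Gravanis, Akylas and Livadiotis~\cite{Gravanis2020}.

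The entropy can also be computed exactly. Let $\ell_j\defeq\ln Z_j$ and $F_j(\nu)\defeq\nu\ell_j'(\nu)-\ell_j(\nu)$. By \eqref{eq:gamma}, the mean of $\ln\det\Lambda_j$ under $\mathcal W(\nu,Y)$ is $\ell_j'(\nu)-\ln\det Y$. Equating its prior mean with the average of its mean given the velocities, we have
\begin{equation}
\Big<\ln\det\Big(I+\frac{\pi_j(\hat\K_N)}{\nu_j}\Big)\Big>=\ell_j'\Big(\nu_j+\frac N2\Big)-\ell_j'(\nu_j).
\end{equation}
The Boltzmann-Gibbs entropy of \eqref{eq:tensor_kappa} is then
\begin{equation}
\mathcal S_N=\frac N2\Big[d\ln(2\pi)+\tr e_0+\sum_j\big(d_j\ln\nu_j-\ell_j'(\nu_j)\big)\Big]+\sum_j\Big[F_j\Big(\nu_j+\frac N2\Big)-F_j(\nu_j)\Big].
\end{equation}
Its extensive part cancels in the mutual information between the velocities of two particles, leaving
\begin{equation}
2\mathcal S_1-\mathcal S_2=\sum_j\Big[2F_j\Big(\nu_j+\frac12\Big)-F_j(\nu_j)-F_j(\nu_j+1)\Big].
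\end{equation}
For $P_{\text{sc}}$ we have $Z(\nu)\propto3^{-3\nu}\Gamma(3\nu)$ with $3\nu=1/u$, which recovers the formula of Ref.~\cite{Davis2026}. For $P_{\text{full}}$ we have instead $Z(\nu)\propto\Gamma(\nu)\Gamma(\nu-\frac12)\Gamma(\nu-1)$ with $\nu=\kappa+\frac12$.

\section{Concluding remarks}

We have classified the tensor ensembles in which the conditional temperature tensor of a particle is a positive definite, affine function of the kinetic energy tensor of other particles. The gamma superstatistics of Ref.~\cite{Davis2026} is the case of a single scalar block. In three dimensions the same condition yields the standard anisotropic kappa models and no other gyrotropic distribution. It also yields a second multi-particle realization of the isotropic kappa distribution, with weaker energy correlations.

The result has two limitations. Positivity of the conditional temperature for all configurations excludes ensembles with bounded velocities, which we have not classified. Moreover, the result is statistical: it identifies the states that obey \eqref{eq:linear}, and leaves open which plasma processes produce that condition.

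\end{document}
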